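\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Central Limit Theorems for Finitary Factors: a Short Proof]{A Short Proof of the Central Limit Theorems for Finitary Factors of iid Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brice\~no, Kosloff and Paviato proved a Central Limit Theorem for regular functions of finitary factors of iid processes on $\Z^d$. We give a proof of about one page, which reduces it directly to the theorem for independent variables. The proof needs only the $d$-th moment of the coding radius, in place of a moment of order greater than $2d$. The same approximation yields their Brownian sheet limit and their rates of convergence, also under weaker hypotheses.
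\end{abstract}

\maketitle

\section{Introduction}

The Central Limit Theorem (CLT) remains true for many stationary random fields in which distant sites are nearly independent. Known sufficient conditions are phrased in terms of mixing~\cite{Bol82}, of positive association~\cite{New80}, or of a representation of the field as a function of iid variables~\cite{EVW13,WW13}.

Such a representation is finitary when each output symbol can be read from a finite random box of the input. Denker and Keane~\cite{DK79} obtained a CLT for a single transformation from bounds on the radius $R$ of this box. Brice\~no, Kosloff and Paviato~\cite{BKP26} recently did so for actions of $\Z^d$, thereby covering many lattice models of statistical mechanics. This note gives direct proofs of their three theorems, each in a stronger form:
\begin{itemize}
\item the CLT, assuming $\E[R^d]<\infty$ instead of a moment of order above $2d$ (Theorem~\ref{thm:CLT});
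\item the Brownian sheet limit, assuming a moment of order above $d$ instead of above $2d^2$ (Theorem~\ref{thm:FCLT});
\item the same rates in the CLT, with less regularity and fewer moments (Theorem~\ref{thm:rates}).
\end{itemize}

The proof of the CLT in~\cite{BKP26} bounds the effect of resampling one input, by a union bound and an optimisation over two scales. It then invokes a theorem of El Machkouri, Voln\'y and Wu~\cite{EVW13}, which rests on martingale projections and on Heinrich's CLT for $m_n$-dependent fields. The other two results use, in addition, the entropy bounds in~\cite{EVW13} and a theorem of Giraudo~\cite{Gir19}, which rests on the Berry--Esseen bound of Chen and Shao~\cite{CS04}.

None of these results is used here. We resample all inputs outside a box, and charge the change in the observable to the \emph{nearest} output that changes. This removes the volume factor of the union bound, and with it the optimisation. Since the observable is bounded, the resulting $L^1$ estimate controls all covariances. Deleting a sparse grid of corridors then leaves a sum of independent variables. The only result quoted for the CLT is Lindeberg's theorem. Beyond the basics of weak convergence, the other two theorems need only the Marcinkiewicz--Zygmund inequality and the elementary bound on the solution of Stein's equation.

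The ingredients have precedents. For $d=1$, the CLT for bounded functions with summable $L^1$ approximation errors is due to Ibragimov, see~\cite[Section~18.6]{IL71}. Corridors go back to Bernstein~\cite{Ber27}, and weighted sums like ours are treated in~\cite{KVW16}. Van den Berg and Steif~\cite{BS99} used $\E[R^d]<\infty$ to sum the covariances of single spins, see also~\cite[Section~4]{GP24}. Chazottes, Gallo and Takahashi~\cite[Section~3]{CGT26} bound the change in a local function by a weighted sum over outputs, and Lemma~\ref{lem:approx} is a variant suited to non-local functions on a subshift. The sources of the remaining steps are given where they occur.

Section~\ref{sec:results} states the theorems and Section~\ref{sec:proofs} proves them. The proof of the CLT ends in Subsection~\ref{subsec:CLT}.

\section{Results}\label{sec:results}

Let $A$ be a finite set and $d\ge1$, and let the shifts act on $A^{\Z^d}$ by $(T^ix)_j=x_{i+j}$. Fix a closed invariant set $X\subseteq A^{\Z^d}$ and an invariant Borel probability measure $\mu$ on $X$. Distances are measured in the maximum norm $|\cdot|$, and $B_k=\{i\in\Z^d:|i|\le k\}$. The symbol $\lesssim$ denotes an inequality up to a constant factor, which may depend on the system, the observable and the fixed exponents.

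\subsection{Setup}

\subsubsection{Regular Functions}
For $v\in C(X)$ and $k\ge0$, put
\[
\delta_k=\sup\big\{|v(x)-v(x')|:x,x'\in X,\ x|_{B_k}=x'|_{B_k}\big\}.
\]
As in~\cite{BKP26}, we call $v$ \emph{$p$-regular}, for $p\ge0$, when $\sum_{k\ge1}k^p\delta_k<\infty$. As $\delta_k$ is non-increasing, this forces $\delta_k\lesssim k^{-p-1}$.

\subsubsection{Finitary Coding}
Let $\P$ be an iid product measure on $\Lambda^{\Z^d}$, where $\Lambda$ is a standard Borel space. Write $\E$ for the expectation, $\|\cdot\|_q$ for the $L^q(\P)$ norm, and $S^i$ for the shifts of $\Lambda^{\Z^d}$. Throughout, $\mu$ is a \emph{finitary factor} of $\P$. That is, there are an invariant set $Y$ of full measure and measurable maps $\pi\colon Y\to X$ and $R\colon Y\to\Z_{\ge0}$ such that:
\begin{enumerate}
\item[(I)] $\pi$ has law $\mu$, and $\pi\circ S^i=T^i\circ\pi$ for every $i$;
\item[(II)] $(\pi y)_0=(\pi y')_0$ for any $y,y'\in Y$ that agree on $B_{R(y)}$.
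\end{enumerate}
The \emph{coding radius} $R$ has tail $\omega(m)=\P(R>m)$.

\subsection{Main Results}

A sequence of non-empty finite sets $\Gamma_n\subset\Z^d$ is \emph{F\o lner} if $|\Gamma_n\cap(\Gamma_n-j)|/|\Gamma_n|\to1$ for every $j\in\Z^d$. We read $\mathcal N(0,0)$ as the point mass at zero.

\begin{thm}[CLT]\label{thm:CLT}
Suppose that $v\in C(X)$ is $(d-1)$-regular, $\E_\mu[v]=0$ and $\E[R^d]<\infty$. Then $\sigma_v^2=\sum_{i\in\Z^d}\E_\mu[v(v\circ T^i)]$ converges absolutely, $\sigma_v^2\ge0$, and along every F\o lner sequence
\[
|\Gamma_n|^{-1/2}\sum_{i\in\Gamma_n}v\circ T^i\longrightarrow_d\mathcal N(0,\sigma_v^2).
\]
\end{thm}

Let $\lambda$ be Lebesgue measure, $Q_i=i+(-1,0]^d$, and $A_t=\prod_{\ell=1}^d[0,t_\ell]$ for $t\in[0,1]^d$. Set
\[
W_{n,t}(v)=\sum_{i\in\{1,\dots,n\}^d}\lambda(nA_t\cap Q_i)\,v\circ T^i.
\]
The Brownian sheet $W$ is the continuous centred Gaussian field with $\E[W_tW_{t'}]=\lambda(A_t\cap A_{t'})$.

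\begin{thm}[Convergence to Brownian Sheet]\label{thm:FCLT}
Suppose that $v\in C(X)$ is $(d-1)$-regular, $\E_\mu[v]=0$ and $\E[R^s]<\infty$ for some $s>d$. Then $n^{-d/2}W_n(v)$ converges weakly to $\sigma_vW$ in $\mathcal C([0,1]^d)$.
\end{thm}

\begin{thm}[Rates in the CLT]\label{thm:rates}
Fix $\epsilon\in(0,d/2)$ and $q\ge2$, and put
\[
\alpha=d+\Big(1+\frac1q\Big)\Big(\frac{d^2}{\epsilon}-2d\Big).
\]
Suppose that $v\in C(X)$ is $(\alpha-1)$-regular, $\E_\mu[v]=0$, $\E[R^{q\alpha}]<\infty$ and $\sigma_v^2>0$. Then, for $n\ge1$ and $\Gamma_n=\{0,\dots,n-1\}^d$,
\[
\sup_{t\in\R}\bigg|\mu\bigg(n^{-d/2}\sum_{i\in\Gamma_n}v\circ T^i\le t\bigg)-\Phi(t/\sigma_v)\bigg|\lesssim\max\{n^{-d/2+\epsilon},n^{-1}\},
\]
where $\Phi$ is the standard normal distribution function.
\end{thm}

\begin{remark}
These statements contain the three theorems of~\cite{BKP26}. There $v$ is $p$-regular and $\E[R^s]<\infty$. The first two theorems assume $p\ge d-1$, together with $s>2d+d^2/(p+1)$ and $s>2d^2+d^2/(p+1)$ respectively. The third assumes $q\ge3$, $p\ge h$ and $s>(h+1)(q+d/(p+1))$, where in our notation
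\[
h=\alpha-1+\Big(\frac12-\frac1q\Big)d+\frac12.
\]
This gives $p>\alpha-1$ and $s>q\alpha$. We do not claim that our exponents are optimal.
\end{remark}

\subsection{Applications to Statistical Mechanics}

All applications in~\cite[Section~2.3]{BKP26} therefore carry over. For example, when $d\ge2$, an invariant finite-valued Markov random field with exponential strong spatial mixing has a coding for which $\omega$ decays exponentially~\cite[Theorem~1.1]{Spi20}. For such a field, Theorems~\ref{thm:CLT} and~\ref{thm:FCLT} cover every centred $(d-1)$-regular $v$. If $v$ is also H\"older continuous and $\sigma_v^2>0$, Theorem~\ref{thm:rates} applies with every $\epsilon\in(0,d/2)$.

\section{Proofs}\label{sec:proofs}

The hypotheses of Theorem~\ref{thm:CLT} hold in all three theorems, and we assume them from now on. After scaling, $|v|\le1$. By~(I), we may replace the field $\{v\circ T^i\}$ by $\{f\circ S^i\}$, where $f=v\circ\pi$.

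\subsection{Local Approximation and Bounds for Covariances}

Call $g$ \emph{$m$-local} if it is a function of $y|_{B_{2m}}$. In that case, the families $\{g\circ S^i\}_{i\in E}$ attached to sets $E$ at mutual distance greater than $4m$ are independent. The functions
\[
f_m=\E\big[f\,\big|\,y|_{B_{2m}}\big],\qquad m\ge0,
\]
are $m$-local, centred and bounded by $1$.

\begin{lem}\label{lem:approx}
There is $K<\infty$ such that $\|f-f_m\|_q\le\delta_m+K\omega(m)^{1/q}$ for all $m\ge0$ and $q\ge1$.
\end{lem}

\begin{proof}
Put $\delta_{-1}=2$ and $K=\sum_{i\in\Z^d}\delta_{|i|-1}$, which is finite because $v$ is $(d-1)$-regular. Obtain $y'$ from $y$ by independently resampling all coordinates outside $B_{2m}$. Almost surely $y,y'\in Y$.

If $\pi y$ and $\pi y'$ agree on $B_m$, then $|f(y)-f(y')|\le\delta_m$. Otherwise, let $i\in B_m$ be a site of disagreement with $|i|$ minimal. Then $|f(y)-f(y')|\le\delta_{|i|-1}$. Also $R(S^iy)>m$ by~(II), since $y$ and $y'$ agree on $i+B_m$. In both cases,
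\[
|f(y)-f(y')|\le\delta_m+\sum_{i\in B_m}\delta_{|i|-1}\1_{\{R(S^iy)>m\}}.
\]
Averaging over $y'$ gives the same bound for $|f(y)-f_m(y)|$. Now take $L^q$ norms.
\end{proof}

In particular, $\|f-f_m\|_1\le a_m:=\delta_m+K\omega(m)$. The sequence $a_m$ is non-increasing, and our two hypotheses say precisely that $\sum_{m\ge1}m^{d-1}a_m<\infty$.

For a bounded centred $g$ and a finitely supported $c\colon\Z^d\to\R$, write
\[
Z(c,g)=\sum_ic(i)\,g\circ S^i,\qquad \|c\|^2=\sum_ic(i)^2,\qquad \kappa(g)=\sum_j\big|\E[g(g\circ S^j)]\big|.
\]
Stationarity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:var}
\E[Z(c,g)^2]=\sum_j\E[g(g\circ S^j)]\sum_ic(i)c(i+j)\le\kappa(g)\|c\|^2.
\end{equation}

\begin{lem}\label{lem:cov}
We have $\kappa(f)<\infty$, and $\kappa(f-f_m)\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
Let $g$ be $f$ or $f-f_m$, so that $|g|\le2$. Given $j\ne0$, put $k=\lfloor|j|/5\rfloor$ and $g_k=\E[g\mid y|_{B_{2k}}]$. Then $g-g_k$ equals $f-f_k$ or $f-f_{\max\{k,m\}}$, so $\|g-g_k\|_1\le a_k$. As $|j|>4k$, the centred variables $g_k$ and $g_k\circ S^j$ are independent. Hence
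\begin{equation}\label{eq:cov}
\big|\E[g(g\circ S^j)]\big|=\big|\E[(g-g_k)(g\circ S^j)]+\E[g_k((g-g_k)\circ S^j)]\big|\le4a_{\lfloor|j|/5\rfloor}.
\end{equation}
This bound is summable in $j$ and does not depend on $m$. Thus $\kappa(f)<\infty$. Each term of $\kappa(f-f_m)$ is also at most $2a_m\to0$, so the second claim follows by dominated convergence.
\end{proof}

\subsection{Central Limit Theorem}\label{subsec:CLT}

We allow general weights, which costs nothing and will also serve for the Brownian sheet.

\begin{prop}\label{prop:weights}
Let $c_n\colon\Z^d\to\R$ be finitely supported. Suppose that $\max|c_n|\to0$, and that $\sum_ic_n(i)c_n(i+j)\to\tau^2<\infty$ for every $j\in\Z^d$. Then $\E[Z(c_n,f)^2]\to\tau^2\sigma_v^2$ and $Z(c_n,f)\longrightarrow_d\mathcal N(0,\tau^2\sigma_v^2)$.
\end{prop}

\begin{proof}
The case $j=0$ shows that $\|c_n\|$ is bounded. So the first claim follows from~\eqref{eq:var} and $\kappa(f)<\infty$, by dominated convergence.

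Let the integers $m=m_n>4$ tend to infinity so slowly that $m^{2d}\max|c_n|\to0$. Consider the set of sites having some coordinate congruent to one of $1,\dots,4m$ modulo $m^2$. It is periodic, with density at most $4d/m$. Averaging over its translates, we find a translate $H$ such that $\|c_n\1_H\|^2\le(4d/m)\|c_n\|^2$. Put $Z_n'=Z(c_n\1_{H^c},f_m)$. By~\eqref{eq:var} and Lemma~\ref{lem:cov},
\[
Z(c_n,f)-Z_n'=Z(c_n\1_H,f)+Z(c_n\1_{H^c},f-f_m)\longrightarrow0\quad\text{in }L^2.
\]
In particular $\Var Z_n'\to\tau^2\sigma_v^2$, and it suffices to find the limit law of $Z_n'$.

The set $H^c$ is a union of cubes of side less than $m^2$, at mutual distance greater than $4m$. Grouping terms by cube writes $Z_n'$ as a sum of independent centred variables, each bounded by $m^{2d}\max|c_n|\to0$. By Lindeberg's theorem~\cite[Theorem~27.2]{Bil95}, such sums converge to the centred normal law with the limiting variance. (If that variance is zero, they tend to zero in $L^2$.)
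\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
The series converges absolutely by Lemma~\ref{lem:cov}. The F\o lner property gives $|\Gamma_n|=\sum_j|\Gamma_n\cap(\Gamma_n-j)|/|\Gamma_n|\to\infty$. Hence Proposition~\ref{prop:weights} applies to $c_n=|\Gamma_n|^{-1/2}\1_{\Gamma_n}$, with $\tau=1$. It gives the CLT and shows that $\sigma_v^2$ is a limit of variances, so $\sigma_v^2\ge0$.
\end{proof}

\subsection{Bounds for Moments and the Brownian Sheet}

Both remaining theorems use the next estimate, a dyadic variant of the moment inequality in~\cite{Gir19}.

\begin{lem}\label{lem:moment}
Let $q\ge2$ and $\alpha>d/2$, and suppose that $\|f-f_m\|_q\lesssim m^{-\alpha}$ for $m\ge1$. Then, uniformly in $c$ and $m\ge1$,
\[
\|Z(c,f-f_m)\|_q\lesssim m^{d/2-\alpha}\|c\|\qquad\text{and}\qquad\|Z(c,f)\|_q\lesssim\|c\|.
\]
\end{lem}

\begin{proof}
Independent centred variables satisfy $\|\sum\xi_i\|_q^2\le C_q\sum\|\xi_i\|_q^2$, by the Marcinkiewicz--Zygmund inequality~\cite[Section~10.3]{CT97} and the triangle inequality in $L^{q/2}$. For a centred $m$-local $g$, apply this on each of the $(4m+1)^d$ cosets $E$ of $(4m+1)\Z^d$. With Cauchy--Schwarz, we get
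\[
\|Z(c,g)\|_q\lesssim\|g\|_q\sum_E\|c\1_E\|\le(4m+1)^{d/2}\|g\|_q\|c\|.
\]
Using this on each term of $f-f_m=\sum_{k\ge0}(f_{2^{k+1}m}-f_{2^km})$ yields
\[
\|Z(c,f-f_m)\|_q\lesssim\sum_{k\ge0}(2^km)^{d/2-\alpha}\|c\|\lesssim m^{d/2-\alpha}\|c\|.
\]
For the second claim, write $f=f_1+(f-f_1)$.
\end{proof}

As in~\cite{WW13}, tightness will come from a moment of order $q>2$ for increments over boxes. We include the standard dyadic argument.

\begin{proof}[Proof of Theorem~\ref{thm:FCLT}]
For a box $E\subseteq[0,1]^d$, put $c_{n,E}(i)=n^{-d/2}\lambda(nE\cap Q_i)$ and $\nu_n(E)=Z(c_{n,E},f)$. Then $\nu_n$ is additive over non-overlapping boxes, and the continuous process $t\mapsto\nu_n(A_t)$ has the law of $n^{-d/2}W_n(v)$.

\emph{Finite-dimensional distributions.} A finite combination $\sum_tb_t\nu_n(A_t)$ equals $Z(c_n,f)$, where $c_n=\sum_tb_tc_{n,A_t}$ and $\max|c_n|=O(n^{-d/2})$. Let $\varphi=\sum_tb_t\1_{A_t}$. For fixed $j$, we have $c_n(i)=c_n(i+j)=n^{-d/2}\varphi(i/n)$ at all but $O(n^{d-1})$ sites $i$. Therefore
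\[
\sum_ic_n(i)c_n(i+j)\longrightarrow\int\varphi^2\,d\lambda=\Var\Big(\sum_tb_tW_t\Big).
\]
Proposition~\ref{prop:weights} and the Cram\'er--Wold device give the required convergence.

\emph{Tightness.} Choose $q\in(2,2s/d)$. By Lemma~\ref{lem:approx} and Markov's inequality, Lemma~\ref{lem:moment} applies with $\alpha=\min\{d,s/q\}$. Since $\|c_{n,E}\|^2\le\lambda(E)$, we get $\|\nu_n(E)\|_q\lesssim\lambda(E)^{1/2}$. For $k\in\Z_{\ge0}^d$, let $M_{n,k}$ be the maximum of $|\nu_n(E)|$ over the $2^{\|k\|_1}$ dyadic boxes with sides $2^{-k_1},\dots,2^{-k_d}$. Bounding the maximum of the $q$-th powers by their sum gives
\[
\E[M_{n,k}]\lesssim2^{-(1/2-1/q)\|k\|_1}.
\]

An interval with dyadic endpoints splits into dyadic intervals, at most two of each length. So a box with dyadic corners splits into dyadic boxes, at most $2^d$ of each shape $k$. If one of its sides is shorter than $2^{-r}$, only shapes with $\|k\|_1\ge r$ occur. For dyadic $t,t'$ with $|t-t'|<2^{-r}$, we pass from $A_t$ to $A_{t'}$ by adding or removing $d$ such boxes, one for each coordinate. By continuity,
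\[
\E\Big[\sup_{|t-t'|<2^{-r}}|\nu_n(A_t)-\nu_n(A_{t'})|\Big]\le d\,2^d\sum_{\|k\|_1\ge r}\E[M_{n,k}].
\]
As $q>2$, the right side tends to zero when $r\to\infty$, uniformly in $n$. Since $\nu_n(A_0)=0$, tightness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Rates in the CLT}

Assume that $\sigma_v^2>0$. Put $\Gamma=\{0,\dots,n-1\}^d$, $N=n^d$ and $c=\sigma_v^{-1}N^{-1/2}\1_\Gamma$, and let $\Delta(Z)=\sup_t|\P(Z\le t)-\Phi(t)|$. Following the scheme of~\cite{Gir19}, we treat $f_m$ first and then let $m$ grow as a power of $n$.

The next lemma is a version of Rinott's bound~\cite{Rin94}, and we prove it by the usual smoothing argument in Stein's method. We quote one fact from calculus~\cite[Lemma~2.4]{CGS11}: for every continuous $h\colon\R\to[0,1]$ there is $F\in C^1(\R)$ with
\begin{equation}\label{eq:stein}
F'(z)-zF(z)=h(z)-\int h\,d\Phi,\qquad|F|\le2,\qquad|F'|\le2.
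\end{equation}

\begin{lem}\label{lem:BE}
For $m,n\ge1$, the variable $Z=Z(c,f_m)$ satisfies
\[
\Delta(Z)\lesssim m^{2d}N^{-1/2}+\big|\E[Z^2]-1\big|.
\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta(Z)$. Since $\Delta\le1$, we may assume that $\E[Z^2]\le4$. Set
\[
\xi_i=c(i)f_m\circ S^i,\qquad U_i=\sum_{|j-i|\le4m}\xi_j,\qquad V=\sum_{i\in\Gamma}\xi_iU_i.
\]
Then $\xi_i$ is centred and independent of $Z-U_i$, so $\E[V]=\E[Z^2]$. Let $b=\max\{1,\sigma_v^{-1}\}N^{-1/2}$, $D=|B_{4m}|$ and $\eta=2ND^2b^3\lesssim m^{2d}N^{-1/2}$. We have
\[
|\xi_i|\le b,\qquad|U_i|\le Db\le\eta,\qquad\sum_i|\xi_i|U_i^2\le\eta/2.
\]
The terms $\xi_iU_i$ and $\xi_jU_j$ are independent when $|i-j|>12m$. Hence $\Var V\le N|B_{12m}|D^2b^4$, and
\begin{equation}\label{eq:V}
\E|1-V|\lesssim m^{3d/2}N^{-1/2}+\big|\E[Z^2]-1\big|.
\end{equation}

Let $h_t$ equal $1$ on $(-\infty,t]$, equal $0$ on $[t+\eta,\infty)$, and be linear in between. Take $F$ from~\eqref{eq:stein} with $h=h_t$. For $|u|\le\eta$, that equation gives
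\[
|F'(z)-F'(z-u)|\le|u|\,G(z),\qquad\text{where }G(z)=2|z|+2+\eta^{-1}\1_{(t-\eta,t+2\eta]}(z).
\]
Since $\E|Z|\le2$ and $\P(t-\eta<Z\le t+2\eta)\le2\Delta+2\eta$, we have $\E[G(Z)]\le8+2\Delta/\eta$. By independence,
\[
\E[ZF(Z)]=\sum_i\E\big[\xi_i\big(F(Z)-F(Z-U_i)\big)\big].
\]
Each difference $F(Z)-F(Z-U_i)$ is within $U_i^2G(Z)/2$ of $U_iF'(Z)$. So, by~\eqref{eq:stein},
\[
\Big|\E[h_t(Z)]-\int h_t\,d\Phi\Big|\le\big|\E[(1-V)F'(Z)]\big|+\frac\eta4\E[G(Z)]\le2\E|1-V|+2\eta+\frac\Delta2.
\]
This holds for all $t$. Since $h_{t-\eta}\le\1_{(-\infty,t]}\le h_t$ and $\Phi$ is $1$-Lipschitz, it follows that $\Delta\le2\E|1-V|+3\eta+\Delta/2$. Rearrange and use~\eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Put $\theta=d/2-\epsilon$, $\gamma=\min\{\theta,1\}$ and $Z=Z(c,f)$. We must show that $\Delta(Z)\lesssim n^{-\gamma}$. Note that $\alpha-d=(1+1/q)\,2d\theta/\epsilon>\gamma$. The hypotheses and Lemma~\ref{lem:approx} give $a_m\lesssim m^{-\alpha}$ and $\|f-f_m\|_q\lesssim m^{-\alpha}$.

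We have $0\le1-|\Gamma\cap(\Gamma-j)|/N\le\min\{1,d|j|/n\}\le(d|j|/n)^\gamma$. So~\eqref{eq:var} and~\eqref{eq:cov} yield
\[
\big|\E[Z^2]-1\big|\lesssim n^{-\gamma}\sum_{j\ne0}|j|^{\gamma-\alpha}\lesssim n^{-\gamma}.
\]
Take $m=\lceil n^{\epsilon/(2d)}\rceil$ and $Z'=Z(c,f_m)$. By Lemma~\ref{lem:moment},
\[
\|Z-Z'\|_q\lesssim m^{d/2-\alpha}\le m^{d-\alpha}\le n^{-(1+1/q)\theta}.
\]
As $q\ge2$, the last two displays give $|\E[(Z')^2]-1|\lesssim n^{-\gamma}$. Since $m^{2d}N^{-1/2}\lesssim n^{-\theta}$, Lemma~\ref{lem:BE} shows that $\Delta(Z')\lesssim n^{-\gamma}$. Finally, by Markov's inequality for the $q$-th moment,
\[
\Delta(Z)\le\Delta(Z')+n^{-\theta}+\P\big(|Z-Z'|>n^{-\theta}\big)\lesssim n^{-\gamma}+n^{q\theta}n^{-(q+1)\theta}\lesssim n^{-\gamma}.\qedhere
\]
\end{proof}

\end{document}
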